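\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Patterns of intervals between numbers of the form $a^2+Db^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that any prescribed finite sequence of gaps, multiplied by a suitable fixed integer, occurs infinitely often between consecutive values of $a^2+Db^2$, for all but finitely many squarefree $D$. In particular, this gives arithmetic progressions of any prescribed length with bounded common difference. For two gaps with no local obstruction, no multiplier is needed. The same method shows that, for all but finitely many odd squarefree $D$, there are infinitely many primes $p$ such that $p-2$ and $p+2$ are both of the form $a^2+Db^2$.
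\end{abstract}

\section{Introduction}

Throughout the paper $D\neq -1$ is a squarefree integer of either sign. Denote by
$$\mathcal S_D=\{s_1<s_2<\ldots\}$$
the sequence of positive values of $a^2+Db^2$ with $a,b\in\mathbb Z$. For sums of two squares, the size of the gaps $s_{n+1}-s_n$ was estimated pointwise by Bambah and Chowla \cite{BC}, and in the mean by Hooley \cite{Ho1} and Kalmynin \cite{Kal}. A finer question is which gaps can follow one another, and how often. It concerns the function
$$G_D(x;g_1,\ldots,g_k)=\#\{n:\ s_n\leq x,\ \ s_{n+i}-s_{n+i-1}=g_i\ \text{ for }1\leq i\leq k\}.$$

In answer to a question of Littlewood, Hooley \cite{Ho2} proved the following.

\begin{theorem}
Every set of three integers has infinitely many translates contained in $\mathcal S_1$.
\end{theorem}

In general there are local obstructions. Let $\mathcal S_D(p)$ be the set of nonzero values of $a^2+Db^2$ with $a,b\in\mathbb Z_p$. Call a finite set $\mathcal H\subset\mathbb Z$ \emph{admissible for $D$} if for every prime $p$ there is $n_p\in\mathbb Z_p$ with $n_p+\mathcal H\subset\mathcal S_D(p)$. The analogue of the prime $k$-tuples conjecture says that this necessary condition is sufficient.

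\begin{conjecture}
If $\mathcal H$ is admissible for $D$, then $n+\mathcal H\subset\mathcal S_D$ for infinitely many $n$.
\end{conjecture}

A quantitative version, with about $x(\ln x)^{-|\mathcal H|/2}$ solutions up to $x$, was formulated by Freiberg, Kurlberg and Rosenzweig \cite{FKR} for $D=1$ and by Heimrath \cite{Hei} for positive definite forms. It implies Poisson statistics for the values of the form.

Most of the earlier work deals with $D=1$; see Freiberg \cite{Fre} for a recent account. For the pair $\{0,1\}$ the expected order of magnitude is classical \cite{Ho3,Ind}. For triples, the known proofs use an identity to make two of the three numbers sums of two squares. In this way one obtains $x^{1/2-\varepsilon}$ solutions by elementary means \cite{Fre}, and \cite{Fre} also reports an improvement by spectral methods due to Iyer and Claude. For four or more shifts, the results recorded there cover only special sets. The longest arithmetic progression that we know to be covered has five terms \cite{CM}. The multidimensional sieve produces arbitrarily many sums of two squares in intervals of bounded length \cite{May,McG}, but it does not prescribe their shape.

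Our main result deals with patterns of any length and any shape, at the cost of a fixed dilation and of finitely many forms.

\begin{theorem}
For any positive integers $g_1,\ldots,g_k$ there are positive integers $d$ and $A$ with the following property. For all but finitely many $D$, the inequality
$$G_D(x;dg_1,\ldots,dg_k)\geq\frac{x}{(\ln x)^A}$$
holds for arbitrarily large values of $x$.
\end{theorem}

Note that $d$ depends neither on $D$ nor on $x$. Taking all $g_i=1$, we get:

\begin{corollary}
For every $k$ there is a positive integer $d$ such that, for all but finitely many $D$, the numbers $n,n+d,\ldots,n+kd$ are consecutive elements of $\mathcal S_D$ for infinitely many $n$.
\end{corollary}

For two gaps the dilation can be removed.

\begin{theorem}
Let $g_1,g_2$ be positive integers. For all but finitely many of those $D$ for which $\{0,g_1,g_1+g_2\}$ is admissible, we have
$$\limsup_{x\to\infty}\frac{(\ln x)^3}{x}\,G_D(x;g_1,g_2)>0.$$
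\end{theorem}

One of the three numbers can instead be required to be prime.

\begin{theorem}
Let $h,h'$ be distinct nonzero integers. Consider those $D$ for which, for every prime $p$, there is a unit $n_p\in\mathbb Z_p$ with $n_p+h,\ n_p+h'\in\mathcal S_D(p)$. For all but finitely many of them,
$$\limsup_{x\to\infty}\frac{(\ln x)^3}{x}\,\#\{p\leq x:\ p+h\in\mathcal S_D,\ p+h'\in\mathcal S_D\}>0.$$
\end{theorem}

\begin{corollary}
For all but finitely many odd $D$, there are infinitely many primes $p$ such that $p-2$ and $p+2$ are both of the form $a^2+Db^2$.
\end{corollary}

For $D=1$ this is the problem behind the hyperbolic prime number theorem of Friedlander and Iwaniec \cite{FI}. Their lower bound assumes that the primes have a level of distribution close to $1$. Unconditional results with almost primes in place of $p$ were obtained by Sedunova \cite{Sed}.

\begin{remark}
Theorems 2--4 are unconditional. The proofs bound the number of exceptional $D$ but do not locate them, much as in the work of Gupta and Murty \cite{GM} and Heath-Brown \cite{HB} on primitive roots. In particular, we do not prove that $D=1$ is not an exception.
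\end{remark}

\section{Proof of the main theorems}

We use no identities. Given a finite family of values of $D$, we construct one large set of tuples of almost primes for the whole family. The tuples are chosen so that membership in $\mathcal S_D$ is decided by the values of a quadratic character at divisors small enough for an upper bound sieve. Orthogonality then shows that only boundedly many characters can be biased on these divisors. In Theorem 2 the tuples come from Szemer\'edi's theorem.

Put
$$\chi_D(e)=\left(\frac{-4D}{e}\right),\qquad r_D(m)=\sum_{e\mid m}\chi_D(e)\geq 0.$$
The character $\chi_D$ modulo $4|D|$ is nonprincipal, and different $D$ give different primitive characters. The set $\mathcal S_D(p)$ contains the nonzero squares of $\mathbb Z_p$ and is stable under multiplication by them. For $p\nmid 2D$ it consists of all nonzero elements if $\chi_D(p)=1$, and of the elements of even valuation if $\chi_D(p)=-1$.

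The first lemma removes the class group from the problem.

\begin{lemma}
For any $D$ and any positive integer $B$ there is a positive integer $u$, coprime to $B$, such that $u^2m\in\mathcal S_D$ for every positive integer $m$ that lies in $\mathcal S_D(p)$ for all $p$.
\end{lemma}

\begin{proof}
Consider the finite group of proper classes of primitive forms of discriminant $-4D$, taken positive definite if $D>0$. Each class $\mathcal C$ represents a nonzero integer $u_{\mathcal C}$ coprime to $B$, and $\mathcal C^{-1}$ represents the same integer. Put $u=\prod_{\mathcal C}|u_{\mathcal C}|$.

A nonzero integer represented by a form over $\mathbb R$ and over every $\mathbb Z_p$ is represented over $\mathbb Z$ by some form of the same genus \cite[Chapter 9]{Cas}. By Gauss's theorem, the principal genus consists of the squares of classes \cite[Chapter 14]{Cas}. So $m$ is represented by some class $\mathcal C^2$. By composition, $mu_{\mathcal C}^2$ is represented by $\mathcal C^2\mathcal C^{-1}\mathcal C^{-1}$, which is the class of $a^2+Db^2$. Hence so is $mu^2$.
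\end{proof}

At large primes the local conditions can be met for all $D$ at once.

\begin{lemma}
Let $p>4^{N+1}N^2$ be a prime and let $h_1,\ldots,h_N$ be distinct modulo $p$. Then there is an integer $n$ such that all the $n+h_j$ are squares of units in $\mathbb Z_p$.
\end{lemma}

\begin{proof}
Weil's bound \cite[Theorem 11.23]{IK} gives
$$\sum_{n\bmod p}\ \prod_{j=1}^N\left(1+\left(\frac{n+h_j}{p}\right)\right)\geq p-2^NN\sqrt p>\frac p2>2^NN.$$
The $N$ classes $n\equiv-h_j$ contribute at most $2^NN$. So for some $n$ all the symbols equal $1$, and Hensel's lemma applies.
\end{proof}

Now fix distinct integers $h_1,\ldots,h_N$ and a set of indices $J\subset\{1,\ldots,N\}$. A finite family $\mathcal F$ of values of $D$ will be called \emph{compatible} if for every prime $p$ there is $n_p\in\mathbb Z_p$ such that
$$n_p+h_j\in\mathcal S_D(p)\quad(j\in J,\ D\in\mathcal F),\qquad n_p+h_j\in\mathbb Z_p^\times\quad(j\notin J).$$
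For such a family we can work in a single arithmetic progression.

\begin{lemma}
Let $\mathcal F$ be compatible. There are positive integers $Q,n_0,c_1,\ldots,c_N$ such that, with $n(t)=Qt+n_0$, the linear polynomials
$$L_j(t)=\frac{n(t)+h_j}{c_j}$$
have integer coefficients and satisfy the following for all large integers $t$.
\begin{itemize}
\item[(i)] $Q$ is divisible by all primes $p\leq N$, by all primes dividing some $2D$ with $D\in\mathcal F$, and by all primes dividing some $h_i-h_j$ with $i\neq j$. The numbers $Q/c_j$ and $Q$ have the same prime factors, $(L_j(t),Q)=1$, and $c_j=1$ for $j\notin J$.
\item[(ii)] For $D\in\mathcal F$ and $j\in J$ we have $\chi_D(L_j(t))=1$. Moreover, $n(t)+h_j\in\mathcal S_D$ if and only if $r_D(L_j(t))>0$.
\item[(iii)] If $D\in\mathcal F$ and $g$ is an integer between $\min h_j$ and $\max h_j$ that differs from every $h_j$, then $n(t)+g\notin\mathcal S_D$.
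\end{itemize}
\end{lemma}

\begin{proof}
Let $H=\max|h_i-h_j|$, so that $H\geq N-1$. Let $\mathcal P_0$ consist of the primes $p\leq H+1$ and the primes dividing some $2D$ with $D\in\mathcal F$. For $p\in\mathcal P_0$ take $n_p$ from the definition of compatibility.

We add two kinds of primes. First, any multiple of the number $u$ in Lemma 1 has the same representation property. So we can choose integers $u_j$ for $j\in J$, coprime to each other and to the primes of $\mathcal P_0$, each of which has that property for all $D\in\mathcal F$. For $p\mid u_j$ put $n_p=u_j^2-h_j$. Second, for every pair $(D,g)$ as in (iii) choose a new prime $p$ with $\chi_D(p)=-1$, and put $n_p=p-g$.

Let $\mathcal P$ be the set of all the primes chosen. A prime $p\in\mathcal P\setminus\mathcal P_0$ exceeds $H$, so $n_p+h_j$ is a unit unless $j\in J$ and $p\mid u_j$. Put
$$E=3+\max_{p\in\mathcal P,\ j}v_p(n_p+h_j),\qquad Q=\prod_{p\in\mathcal P}p^E,\qquad c_j=\prod_{p\in\mathcal P}p^{v_p(n_p+h_j)},$$
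and take $n_0\equiv n_p\pmod{p^E}$ for all $p\in\mathcal P$. For these $p$ the quotient $(n(t)+h_j)/(n_p+h_j)$ is congruent to $1$ modulo $p^3$, so it is the square of a unit. Property (i) follows. Property (iii) holds because the prime attached to $(D,g)$ divides $n(t)+g$ exactly once.

Let $j\in J$ and $D\in\mathcal F$, and consider the positive integer $m=(n(t)+h_j)/u_j^2$. It lies in $\mathcal S_D(p)$ for every $p\in\mathcal P$. For $p\in\mathcal P_0$ this follows from the choice of $n_p$, and for the other $p\in\mathcal P$ the number $m$ is a unit and $p\nmid 2D$. For $p\notin\mathcal P$ we have $v_p(m)=v_p(L_j(t))$.

Therefore the Hilbert symbol $(m,-D)_p$ equals $1$ on $\mathcal P$ and at infinity, and equals $\chi_D(p)^{v_p(L_j(t))}$ elsewhere. The product formula gives $\chi_D(L_j(t))=1$.

Finally, $r_D(L_j(t))>0$ means that every prime with $\chi_D(p)=-1$ divides $L_j(t)$ to an even power. This is necessary for $n(t)+h_j\in\mathcal S_D$. Conversely, it puts $m$ in $\mathcal S_D(p)$ for all $p$, and then $n(t)+h_j=u_j^2m\in\mathcal S_D$ by Lemma 1.
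\end{proof}

By (i), the numbers $L_1(t),\ldots,L_N(t)$ are pairwise coprime, and the polynomial
$$F(t)=L_1(t)\cdots L_N(t)$$
has $N$ distinct roots modulo every prime not dividing $Q$.

We shall use the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} in the following form. Let $\mathcal Q$ be a set of primes $q$ with $N<q<y$, and let $\mathcal A_q$, for $q\in\mathcal Q$, be subsets of a finite set $\mathcal A$. For squarefree $\ell$ composed of these primes write
$$\Big|\mathcal A\cap\bigcap_{q\mid\ell}\mathcal A_q\Big|=\rho(\ell)Y+R_\ell,$$
where $\rho$ is multiplicative and $0\leq\rho(q)\leq N/q$. Then for $s\geq s_0=s_0(N)\geq1$,
\begin{equation}\label{FL}
\Big|\mathcal A\setminus\bigcup_{q\in\mathcal Q}\mathcal A_q\Big|=\big(1+O_N(e^{-s})\big)\,Y\prod_{q\in\mathcal Q}(1-\rho(q))+O\Big(\sum_{\ell\leq y^s}|R_\ell|\Big).
\end{equation}

Let $U$ be a large constant and put $z=x^{1/U}$. Call an integer \emph{rough} if it has no prime factor below $z$, and put
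$$\mathcal R=\{t\in\mathbb Z\cap(x,2x]:\ F(t)\text{ is rough}\},\qquad X=x\prod_{q<z,\ q\nmid Q}\left(1-\frac Nq\right).$$
Then $X\gg_N x(\ln x)^{-N}$.

From now on $x$ is large in terms of all the other parameters, and the rate of any $o(\cdot)$ may depend on them. In contrast, \emph{implied constants never depend on $Q$ or on $\mathcal F$}. The whole argument rests on this uniformity.

\begin{lemma}
There is $U_0(N)$ such that the following statements hold for every fixed $U\geq U_0(N)$ and every $j\leq N$.
\begin{itemize}
\item[(a)] $|\mathcal R|\leq 2X$.
\item[(b)] For fixed $0\leq\varepsilon\leq1/4$, at least $\frac13\max(\varepsilon,1/U)X$ numbers $t\in\mathcal R$ satisfy $L_j(t)=mp$ with $p$ prime and $m\leq x^\varepsilon$.
\item[(c)] For fixed $0<\eta<1$ and all positive integers $e\leq x^{1-\eta}$, the number of $t\in\mathcal R$ with $e\mid F(t)$ is $\ll_{N,U,\eta}X/e$.
\item[(d)] The number of $t\in\mathcal R$ such that $L_j(t)$ has no prime factor below $x^{1/(4N)}$ is $\ll_NX/U$.
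\item[(e)] $F(t)$ is squarefree for all but $o(X)$ numbers $t\in\mathcal R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply \eqref{FL} to the primes $q<z$ not dividing $Q$, with $Y=x$, $\rho(q)=N/q$ and $s=U/4$. We have $|R_\ell|\leq N^{\omega(\ell)}$, so the remainders sum to at most $x^{1/4+o(1)}$. For large $U_0$ the claim follows.

(b) Write $L_j(t)=\alpha t+\beta$ and fix a rough $m\leq x^\varepsilon$. It is coprime to $Q$. The numbers $t\in(x,2x]$ with $L_j(t)=mp$ correspond to the primes
$$\frac{L_j(x)}m<p\leq\frac{L_j(2x)}m,\qquad mp\equiv\beta\pmod\alpha,$$
and this residue class is reduced. For $q<z$ with $q\nmid Q$, the condition $q\mid\prod_{i\neq j}L_i(t)$ places $p$ in one of $N-1$ reduced classes modulo $q$. So we apply \eqref{FL} with $s=U/4$,
$$\rho(q)=\frac{N-1}{q-1}\leq\frac Nq,\qquad Y=\frac1{\varphi(\alpha)}\int_{L_j(x)/m}^{L_j(2x)/m}\frac{dv}{\ln v}\geq(1+o(1))\frac{\alpha}{\varphi(\alpha)}\cdot\frac{x}{m\ln x}.$$

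Each $R_\ell$ is a sum of $(N-1)^{\omega(\ell)}$ error terms for primes in progressions modulo $\alpha\ell$. Here $\ell\leq x^{1/4}$ and $x/m\geq x^{3/4}$. We apply the Bombieri--Vinogradov theorem \cite[Theorem 17.1]{IK}, removing the weight $(N-1)^{\omega(\ell)}$ by Cauchy's inequality and the trivial bound. This gives
$$\sum_\ell|R_\ell|=o\left(\frac{x}{m(\ln x)^N}\right)$$
uniformly in $m$.

Put $\Pi=\prod_{q<z}(1-1/q)^{-1}$. We have
$$1-\rho(q)=\frac{1-N/q}{1-1/q},\qquad\frac{\alpha}{\varphi(\alpha)}=\prod_{q\mid Q}\left(1-\frac1q\right)^{-1}.$$
So for large $U_0$ each $m$ yields at least $X\Pi/(3m\ln x)$ numbers $t\in\mathcal R$. Different $m$ yield different $t$, because $p>\sqrt{L_j(t)}$. Every positive integer is the product of a rough number and of primes below $z$, and hence
$$\Pi\sum_{\substack{m\leq x^\varepsilon\\ m\text{ rough}}}\frac1m\geq\max(\varepsilon\ln x,\ \ln z).$$
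Summing over $m$ gives (b).

(c) We may assume that $e$ is rough. It then has at most $U$ prime factors, none of which divides $Q$. So $F$ has at most $N^U$ roots modulo $e$. In each of these classes apply \eqref{FL} with
$$Y=x/e,\qquad\rho(q)=N/q,\qquad s=s_0,\qquad y=\min\big(z,x^{\eta/(2s_0)}\big).$$
The remainders sum to at most $x^{\eta/2+o(1)}=o(X/e)$. It remains to note that $\prod_{y\leq q<z}(1-N/q)^{-1}\ll_{N,U,\eta}1$.

(d) Take $U_0\geq4Ns_0$ and $y=x^{1/(4Ns_0)}\geq z$. Remove the $N$ roots of $F$ for the primes $q<z$ not dividing $Q$, and the single root of $L_j$ for $z\leq q<y$. By \eqref{FL} with $s=s_0$, the number of remaining $t$ is
$$\ll_NX\prod_{z\leq q<y}\left(1-\frac1q\right)\ll_N\frac XU.$$

(e) If $t\in\mathcal R$ and $F(t)$ is not squarefree, then $q^2\mid L_i(t)$ for some $i$ and some prime $q\geq z$. The number of such $t$ is at most
$$\sum_i\ \sum_{z\leq q\leq\sqrt{L_i(2x)}}\left(\frac{x}{q^2}+1\right)=o(X).\qedhere$$
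\end{proof}

The next lemma says that a sequence on the rough numbers that obeys a sieve bound correlates with only boundedly many characters, however large the modulus is. This principle is familiar from the study of multiplicative functions in progressions; see for instance \cite{BGS}.

\begin{lemma}
Let $M$ be a positive integer and let $x$ be large in terms of $M$ and $U$. Suppose that $w(e)$ is supported on the rough integers $1<e\leq x$ and that $|w(e)|\leq K/e$. Then
$$\sum_{\chi\bmod M}\Big|\sum_ew(e)\chi(e)\Big|^2\ll(KU)^2$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $v\geq z/2$ and $(a,M)=1$. Apply \eqref{FL} with $N=1$ and $s=s_0$ to the primes $q<z^{1/(2s_0)}$ not dividing $M$. For large $x$ this gives
\begin{equation}\label{rough}
\#\{v<e\leq2v:\ e\text{ rough},\ e\equiv a\ (\mathrm{mod}\ M)\}\ll\frac{v}{\varphi(M)\ln z}.
\end{equation}
Every $e$ in the support of $w$ is at least $z$ and is coprime to $M$. Summing \eqref{rough} over $O(\ln x)$ dyadic intervals, we get
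$$\sum_{e\equiv a\ (\mathrm{mod}\ M)}|w(e)|\ll\frac{KU}{\varphi(M)}.$$
By orthogonality, the sum in the lemma equals
$$\varphi(M)\sum_{\substack{a\bmod M\\(a,M)=1}}\Big|\sum_{e\equiv a\ (\mathrm{mod}\ M)}w(e)\Big|^2\ll(KU)^2.\qedhere$$
\end{proof}

For $m>1$ let $\delta(m)$ be the largest divisor of $m$ not exceeding $\sqrt m$, and let $P(m)$ be the least prime factor of $m$. The following lemma is the key step. Its hypothesis involves only the sizes of prime factors, and not the characters $\chi_D$.

\begin{lemma}
Given $N$, $U\geq U_0(N)$, $0<\eta<1$ and $c>0$, there are positive constants $C$ and $c'$, depending only on these four numbers, with the following property.

Let $\mathcal F$ be compatible, let the $L_j$ be as in Lemma 3, and let $x$ be large. Let $I\subset J$ and $\mathcal T\subset\mathcal R$ with $|\mathcal T|\geq cX$. Suppose that for every $t\in\mathcal T$ the number $F(t)$ is squarefree and
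\begin{equation}\label{small}
\prod_{j\in I}\delta(L_j(t))\prod_{j\in J\setminus I}P(L_j(t))\leq x^{1-\eta}.
\end{equation}
Then for all $D\in\mathcal F$, with at most $C$ exceptions, at least $c'X$ numbers $t\in\mathcal T$ satisfy
\begin{equation}\label{pattern}
\{j\in J:\ n(t)+h_j\in\mathcal S_D\}=I.
\end{equation}
\end{lemma}

\begin{proof}
For $t\in\mathcal T$ and $D\in\mathcal F$ put
$$\Phi_D(t)=\prod_{j\in I}\frac{r_D(L_j(t))}2\prod_{j\in J\setminus I}\big(1-\chi_D(P(L_j(t)))\big)\geq0.$$
Suppose that $\Phi_D(t)>0$. Then $r_D(L_j(t))>0$ for $j\in I$. For $j\in J\setminus I$, the squarefree number $L_j(t)$ has a prime factor at which $\chi_D$ equals $-1$, so $r_D(L_j(t))=0$. By Lemma 3(ii), this gives \eqref{pattern}.

For $j\in I$ the number $L_j(t)$ is not a square and $\chi_D(L_j(t))=1$. Pairing each divisor with its complement, we get
$$\frac{r_D(L_j(t))}2=\sum_{\substack{e\mid L_j(t)\\ e\leq\delta(L_j(t))}}\chi_D(e).$$
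Since the $L_j(t)$ are pairwise coprime, multiplying out gives
$$\Phi_D(t)=1+\sum_{e>1}\lambda_t(e)\chi_D(e),$$
where the coefficients $\lambda_t(e)\in\{0,1,-1\}$ do not depend on $D$. By \eqref{small}, they vanish unless $e\mid F(t)$ and $e\leq x^{1-\eta}$. Each $L_j(t)$ has at most $U+1$ prime factors, so we also have $\Phi_D(t)\leq2^{N(U+1)}$.

Put $w(e)=\sum_{t\in\mathcal T}\lambda_t(e)$ for $e>1$. Then
$$\sum_{t\in\mathcal T}\Phi_D(t)=|\mathcal T|+\sum_{e>1}w(e)\chi_D(e).$$
The function $w$ is supported on rough numbers, and $|w(e)|\ll_{N,U,\eta}X/e$ by Lemma 4(c). The characters $\chi_D$ with $D\in\mathcal F$ induce distinct characters modulo $M=4\prod_{D\in\mathcal F}|D|$. So Lemma 5 yields
$$\sum_{D\in\mathcal F}\Big|\sum_{t\in\mathcal T}\Phi_D(t)-|\mathcal T|\Big|^2\leq C_1X^2,\qquad C_1=C_1(N,U,\eta).$$

Therefore at most $C=4C_1/c^2$ values of $D$ have $\sum_t\Phi_D(t)<cX/2$. For every other $D$, the weight $\Phi_D(t)$ is positive for at least $2^{-N(U+1)-1}cX$ values of $t$.
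\end{proof}

It remains to find large sets of $t$ that satisfy \eqref{small}.

\begin{proof}[Proof of Theorem 2]
Put $b_0=0$, $b_i=g_1+\ldots+g_i$ and $\varepsilon=1/(2k+2)$. By Szemer\'edi's theorem \cite{Sze}, there is $N$ such that every subset of $\{1,\ldots,N\}$ with at least $\varepsilon N/12$ elements contains an arithmetic progression of length $b_k+1$. Such a subset contains a set
$$I(a,r)=\{a+rb_0,\ldots,a+rb_k\}\qquad\text{with }1\leq a,r\leq N.$$

Put
$$W=8\prod_{p\leq4^{N+1}N^2}p,\qquad h_j=jW,\qquad J=\{1,\ldots,N\}.$$
For each prime $p$ there is $n_p$ such that all the $n_p+h_j$ are squares of units in $\mathbb Z_p$: take $n_p=1$ if $p\mid W$, and use Lemma 2 otherwise. Thus every finite family $\mathcal F$ is compatible.

Fix $U\geq U_0(N)$ so large that the $N$ sets in Lemma 4(d) together have at most $\varepsilon X/24$ elements. Let $C$ and $c'$ be the constants of Lemma 6 for $\eta=1/4$ and $c=\varepsilon/(12N^2)$. All these numbers depend only on $g_1,\ldots,g_k$.

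Now take any finite family $\mathcal F$ and any large $x$. For $t\in\mathcal R$ let $\mathcal J(t)$ be the set of $j$ such that $L_j(t)=mp$ with $p$ prime and $m\leq x^\varepsilon$. By Lemma 4(b),
$$\sum_{t\in\mathcal R}|\mathcal J(t)|\geq\frac{\varepsilon NX}3.$$
By Lemma 4(a), the numbers $t$ with $|\mathcal J(t)|<\varepsilon N/12$ contribute at most $\varepsilon NX/6$. Hence at least $\varepsilon X/6$ numbers $t\in\mathcal R$ have $|\mathcal J(t)|\geq\varepsilon N/12$.

By the choice of $U$ and by Lemma 4(e), for at least $\varepsilon X/12$ of these numbers $F(t)$ is squarefree and $P(L_j(t))<x^{1/(4N)}$ for all $j$. For each of them $\mathcal J(t)$ contains some $I(a,r)$. So there is one pair $(a,r)$ that serves for a set $\mathcal T$ of at least $cX$ of these numbers.

Put $I=I(a,r)$. For $t\in\mathcal T$ and $j\in I$ we have $L_j(t)=mp$ with $p>\sqrt{L_j(t)}$, and so $\delta(L_j(t))=m\leq x^\varepsilon$. The left side of \eqref{small} is therefore at most
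$$x^{(k+1)\varepsilon}\cdot x^{1/4}=x^{3/4},$$
and Lemma 6 applies.

When \eqref{pattern} holds, Lemma 3(iii) shows that the numbers $n(t)+h_j$ with $j\in I$ are consecutive elements of $\mathcal S_D$. Their gaps are $Wrg_1,\ldots,Wrg_k$. So for every finite $\mathcal F$ and every large $x$ there is $r\leq N$ such that
\begin{equation}\label{count}
G_D(3Qx;Wrg_1,\ldots,Wrg_k)\geq c'X\geq\frac{3Qx}{(\ln 3Qx)^{N+1}}
\end{equation}
for all but at most $C$ elements $D$ of $\mathcal F$.

Finally, we make $r$ independent of $\mathcal F$ and $x$. Call $D$ \emph{bad for $r$} if
$$G_D(y;Wrg_1,\ldots,Wrg_k)<\frac{y}{(\ln y)^{N+1}}$$
for all sufficiently large $y$. Suppose that every $r\leq N$ has more than $C$ bad values of $D$. Choose a finite $\mathcal F$ that contains more than $C$ of them for each $r$. For large $x$ this contradicts \eqref{count}. Hence some $r$ has at most $C$ bad values, and the theorem holds with $d=Wr$ and $A=N+1$.
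\end{proof}

With three shifts, a single prime among the $L_j(t)$ is nearly enough for \eqref{small}. We only need to discard divisors close to the square root, a step that goes back to Hooley \cite{Ho0}.

\begin{proof}[Proof of Theorems 3 and 4]
Let $N=3$ and $U=U_0(3)$. For Theorem 3 take
$$(h_1,h_2,h_3)=(0,g_1,g_1+g_2),\qquad J=\{1,2,3\}.$$
For Theorem 4 take
$$(h_1,h_2,h_3)=(0,h,h'),\qquad J=\{2,3\}.$$
In both cases the local hypothesis on $D$ says that the family $\{D\}$ is compatible.

For all but finitely many $p$, Lemma 2 provides one $n_p$ that serves for every $D$. For each remaining $p$, the set $\mathcal S_D(p)$ depends only on the class of $D$ modulo squares of $p$-adic units. Since $D$ is squarefree, there are at most eight such classes. So the values of $D$ under consideration fall into finitely many types, and every finite family of a single type is compatible. It suffices to bound the number of exceptions of each type.

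Let $\mathcal F$ be a finite family of one type. By Lemma 4(b) with $\varepsilon=0$, the number $L_1(t)$ is prime for at least $X/(3U)$ values $t\in\mathcal R$.

Let $0<\eta<1/10$. If $t\in\mathcal R$ and $\delta(L_2(t))>x^{1/2-2\eta}$, then $F(t)$ has a rough divisor $e$ with $x^{1/2-2\eta}<e\leq x^{1/2+\eta}$. We use Lemma 4(c) for the range $e\leq x^{2/3}$, and then \eqref{rough} with $M=1$. The number of such $t$ is
$$\ll X\sum_{\substack{x^{1/2-2\eta}<e\leq x^{1/2+\eta}\\ e\text{ rough}}}\frac1e\ll\eta X.$$
The implied constants are absolute, because $U$ is. Fix $\eta$ so small that this number is at most $X/(12U)$.

By Lemma 4(e), there is then a set $\mathcal T\subset\mathcal R$ of at least $X/(6U)$ numbers $t$ for which $F(t)$ is squarefree, $L_1(t)$ is prime and $\delta(L_2(t))\leq x^{1/2-2\eta}$. On this set
$$\delta(L_1(t))\,\delta(L_2(t))\,\delta(L_3(t))\leq1\cdot x^{1/2-2\eta}\cdot x^{1/2+\eta}=x^{1-\eta}.$$

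Apply Lemma 6 with $I=J$. For every large $x$ and all $D\in\mathcal F$, with at most $C$ exceptions, we obtain $\gg x(\ln x)^{-3}$ numbers $t\in\mathcal T$ such that $n(t)+h_j\in\mathcal S_D$ for all $j\in J$. Here $C$ is an absolute constant and $n(t)\leq3Qx$. In Theorem 3 the three numbers are consecutive in $\mathcal S_D$, by Lemma 3(iii). In Theorem 4 we have $c_1=1$, so $n(t)=L_1(t)$ is prime.

Suppose that the upper limit in either theorem vanished for more than $C$ values of $D$ of one type. Taking for $\mathcal F$ a finite set of more than $C$ of them, we would get a contradiction for large $x$. This proves both theorems.
\end{proof}

\begin{proof}[Proof of Corollary 2]
We check the local hypothesis of Theorem 4 for $h=-2$, $h'=2$ and odd $D$. For odd $p$ take $n_p=p^2+2$. Then $n_p-2=p^2$ and $n_p+2=p^2+4$ are squares in $\mathbb Z_p$. For $p=2$ take $n_2=3$. Then $n_2-2=1$ and $n_2+2=(5-4D)+D\cdot2^2$, where $5-4D\equiv1\pmod8$ is a square in $\mathbb Z_2$.
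\end{proof}

\section{Conclusion}

Lemma 6 reduces the occurrence of a pattern in $\mathcal S_D$, for all but boundedly many $D$ in a compatible family, to a statement about the sizes of the prime factors of almost primes. A prime factor larger than $x^{1-\varepsilon}$ occurs with a probability that stays bounded below as the number of shifts grows. This is what allows Szemer\'edi's theorem to be used inside an interval of bounded length.

The results fall short of Conjecture 1 and its quantitative form in three ways.
\begin{itemize}
\item Orthogonality cannot exclude a bias for one prescribed character, so the case of sums of two squares is not decided.
\item For four or more shifts we need the dilation $d$. By Lemma 6, one could take $d=1$ for a given admissible pattern if, for a positive proportion of $t\in\mathcal R$ independent of $Q$, all the $L_j(t)$ had a prime factor larger than $x^{1-1/(2N)}$.
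\item Our lower bounds miss the expected order by a power of $\ln x$, and for an individual $D$ they are proved only along a sequence of values of $x$.
\end{itemize}
The method also gives no new information on the largest gaps. We do not improve the Bambah--Chowla bound or the moment estimates of \cite{Ho1,Kal}.

\end{document}
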